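\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\cX{{\mathcal X}}
\def\cW{{\mathcal W}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The optimal integrability condition for regularity\\ in the two-phase Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how integrable a distributional solution of the two-phase Stefan problem $u_t=\Delta\alpha(u)$ has to be for $\alpha(u)$ to be continuous. If $\alpha$ has slopes $k_+\geq k_->0$ in the two phases, then $u\in L^p_{loc}$ with $p=2\sqrt{k_+}/(\sqrt{k_+}+\sqrt{k_-})$ is enough. For equal slopes $p=1$, as conjectured by Korten and Moore. For unequal slopes there are solutions in weak $L^p$ which are unbounded on every open set. For a class of temperature dependent slopes we find the exact critical decay of the distribution function of $u$, and a necessary and sufficient condition for all $L^1_{loc}$ solutions to have continuous temperature.
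\end{abstract}

\section{Introduction}

This paper is concerned with sign-changing solutions of the two-phase Stefan problem
\begin{equation}\label{stefan}
\frac{\partial u}{\partial t}=\Delta\alpha(u)
\end{equation}
in an open set $\Omega\subset\R^n\times\R$, $n\geq1$. The basic example of the nonlinearity is
\begin{equation}\label{model}
\alpha(s)=\begin{cases}k_+(s-1)& s>1\\ 0&-1\leq s\leq1\\ k_-(s+1)& s<-1,\end{cases}
\qquad k_+,k_->0.
\end{equation}

Korten and Moore \cite{KM1} proved, for $k_+=k_-=1$, that $\alpha(u)$ is continuous whenever $u\in L^2_{loc}$, and they noted that their argument adapts to unequal slopes. For nonnegative solutions $L^1_{loc}$ suffices, by the work of Andreucci and Korten \cite{AK,K}. Korten and Moore expected the same for signed solutions of their equation, and they record the question again in \cite{KM2}. We will see that $L^1_{loc}$ suffices precisely when $k_+=k_-$, and we will find the condition which replaces it in the other cases.

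For bounded solutions of finite energy, continuity goes back to Caffarelli and Evans \cite{CE}, DiBenedetto \cite{DiB}, Sacks \cite{S} and Ziemer \cite{Z}. Logarithmic moduli of continuity were later obtained by Baroni, Kuusi and Urbano \cite{BKU} and by Liao \cite{L}. As in \cite{KM1}, our task is to reach the class in which such theorems apply. Below $L^2$, the closest results we know of concern linear equations. The duality estimates of Ca\~nizo, Desvillettes and Fellner \cite{CDF} treat $u_t=\Delta(au)$, with $a$ measurable, by perturbation from the heat equation. The exponent which we obtain for \eqref{model} occurs in the counterexamples of Dong and Li \cite{DL} for one-dimensional linear parabolic equations. It is also the critical exponent for elliptic equations in the plane; see Astala \cite{As}, Petermichl and Volberg \cite{PV}, and Astala, Faraco and Sz\'ekelyhidi \cite{AFS}.

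Several of our tools come from elliptic problems. We truncate by means of an obstacle problem, a device used by Ouyang, Spector and Stockdale \cite{OSS} for the Riesz transforms. The integrand $L_s$ of Section 2 is that of Burkholder and \v Sver\'ak (see \cite{BM}). Lemma \ref{L:level} is the parabolic analogue of the inequality for this integrand which is associated with Iwaniec's conjecture; for the recent solution of that conjecture see Agazzi et al.\ \cite{Ag}, and also Guerra \cite{G}. Our counterexample rests on the staircase laminates of Faraco \cite{F}, as used in \cite{AFS} and by Colombo and Tione \cite{CT}. A range of exponents for a linear equation, even a sharp one, cannot decide the borderline cases below. For these we truncate successively at all dyadic heights, with a different diffusivity at each height, and then derive a differential inequality for the distribution of $u$.

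In \eqref{stefan}, $u$ is the enthalpy, $\alpha(u)$ is the temperature, and the slope of $\alpha$ is the diffusivity. The diffusivity usually differs between the phases and varies with the temperature, so we allow any $\alpha$ such that
\begin{itemize}
\item[(A1)] $\alpha$ is Lipschitz, $\alpha=0$ on $[-1,1]$, and $\alpha'\geq c_0>0$ a.e.\ outside $[-1,1]$;
\item[(A2)] $\alpha(s)/s$ has bounded variation on $\{|s|\geq1\}$, and $\alpha(s)/|\alpha(-s)|$ is monotone for large $s$.
\end{itemize}
Condition (A2) rules out persistent oscillation at infinity, which we do not treat. By a \emph{solution} we mean a function $u\in L^1_{loc}(\Omega)$ with
\begin{equation}\label{weak}
\iint_\Omega u\varphi_t+\alpha(u)\Delta\varphi\,dx\,dt=0
\end{equation}
for all $\varphi\in C_0^\infty(\Omega)$. Our results are expressed through the functions
\begin{equation}\label{defN}
p(s)=\frac{2\max\{\sqrt{\alpha(s)},\sqrt{|\alpha(-s)|}\}}{\sqrt{\alpha(s)}+\sqrt{|\alpha(-s)|}},
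\qquad
N(\lambda)=\exp\left(-\int_2^\lambda p(s)\frac{ds}{s}\right),
\end{equation}
defined for $s,\lambda\geq2$.

\begin{theorem}\label{T:main}
Suppose $\alpha$ satisfies (A1) and (A2), and $u\in L^1_{loc}(\Omega)$ is a solution of \eqref{stefan}. If $\int_2^\infty N\,d\lambda<\infty$, suppose in addition that for every compact $K\subset\Omega$,
\begin{equation}\label{littleo}
|K\cap\{|u|>\lambda\}|=o(N(\lambda))\qquad\text{as }\lambda\to\infty.
\end{equation}
Then $\alpha(u)$ has a continuous representative.
\end{theorem}

The additional hypothesis cannot be weakened from $o$ to $O$, for any such $\alpha$ and in any dimension.

\begin{theorem}\label{T:counter}
Suppose $\alpha$ satisfies (A1) and (A2), and $\int_2^\infty N\,d\lambda<\infty$. Let $\omega=B\times(t_0,t_1)$, where $B$ is a ball. Then \eqref{stefan} has a solution $u\in L^1(\omega)$ such that
\[
|\{|u|>\lambda\}|\leq CN(\lambda)\qquad\text{for }\lambda\geq2,
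\]
and $\alpha(u)$ is not square integrable on any nonempty open subset of $\omega$.
\end{theorem}

Thus \emph{all $L^1_{loc}$ solutions have continuous temperature if and only if $\int_2^\infty N\,d\lambda=\infty$.} This is so for every odd $\alpha$ satisfying (A1) and (A2). The limiting slopes alone do not settle the matter. If
\[
\alpha(\pm s)=\pm s\left(1+\frac{b_\pm}{\log s}\right)\quad\text{for large }s,
\]
then $N(\lambda)$ is comparable to $\lambda^{-1}(\log\lambda)^{-|b_+-b_-|/4}$, so that $L^1_{loc}$ suffices exactly when $|b_+-b_-|\leq4$. For constant slopes we obtain the following, where $u^\pm=\max\{\pm u,0\}$.

\begin{corollary}\label{C:model}
Let $\alpha$ be given by \eqref{model} and let
\[
p=\frac{2\max\{\sqrt{k_+},\sqrt{k_-}\}}{\sqrt{k_+}+\sqrt{k_-}}\in[1,2).
\]
If $u\in L^1_{loc}$ is a solution and at least one of $u^+$, $u^-$ is in $L^p_{loc}$, then $\alpha(u)$ has a continuous representative. If $k_+\neq k_-$, there is a solution in weak $L^p$ for which $\alpha(u)$ is essentially unbounded, both above and below, on every nonempty open subset of its domain.
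\end{corollary}

The corollary contains the continuity theorems of \cite{AK} and \cite{KM1}, as well as the conjecture of \cite{KM1}. It also shows that $2$ is the least exponent which works for all pairs of slopes at once.

Section 2 contains a substitute for the energy estimate which makes sense in $L^1$. In Section 3 we deduce from it that $u\in L^2_{loc}$, and in Section 4 we complete the proof of Theorem \ref{T:main}. Theorem \ref{T:counter} and the corollary are proved in Section 5.

We write $C$ and $c$ for positive constants whose values may change, and $f\asymp g$ when $cg\leq f\leq Cg$. We omit $dx\,dt$ from double integrals. The $W^{2,1}_q$ theory of the heat equation \cite[Chapter IV]{LSU} is used freely.

\section{Truncated Energy Estimates}

We prove an inequality for integrable pairs $(U,W)$ which satisfy $U_t=\Delta W$ with zero data.

Fix a cylinder $\omega=B\times(t_0,t_1)$, with $B$ a ball. Let $\cW$ be the space of $\phi\in W^{2,1}_2(\omega)$ which vanish on the parabolic boundary, and put $\cD\phi=(\Delta\phi,\phi_t)$. The space $\cX_2=\{\cD\phi:\phi\in\cW\}$ is closed in $L^2(\omega;\R^2)$. Let $\cX$ be its closure in $L^1(\omega;\R^2)$. For $(U,W)=\cD\phi\in\cX_2$,
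\begin{equation}\label{energy}
\iint_\omega UW=-\frac12\int_B|\nabla\phi(x,t_1)|^2dx\leq0.
\end{equation}

\begin{theorem}\label{T:trunc}
Suppose $k:[0,\infty)\to\R$ has bounded variation, is constant on $[0,1]$, and satisfies $|k-1|\leq\frac1{100}$, and suppose $s\mapsto k(s)s$ is Lipschitz. Then there is a summable sequence $\eta_j\geq0$, depending only on $k$, with the following property. For $(U,W)\in\cX$ set
\[
V=k(|U|)U,\quad g=|W-V|,\quad M=\max\{|V|,|W|\},\quad M_s=\min\{M,s\},
\]
\[
Q(s)=\iint_\omega M_s^2,\qquad G(s)=\iint_\omega M_s\,g.
\]
Then for every $s\geq1$,
\begin{equation}\label{trunc}
Q(s)\leq G(s)+\sum_{j=0}^\infty\eta_j\min\{1,2^{-j}s\}\,G(2^j).
\end{equation}
\end{theorem}

It is essential that the coefficient of $G(s)$ is exactly $1$. Note that $g\leq2M$, that $G(s)$ is nondecreasing, and that $G(s)/s$ is nonincreasing. We begin with two lemmas in which $k$ is a constant.

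\begin{lemma}\label{L:obstacle}
Let $(U,W)\in\cX_2$, let $k,\lambda>0$, and put $f=W-kU$. There exist $(\tilde U,\tilde W)\in\cX_2$ and a measurable set $E\subset\omega$ such that $(\tilde U,\tilde W)=(U,W)$ off $E$, and $\tilde f=\tilde W-k\tilde U$ satisfies
\[
|\tilde f|\leq2\lambda\ \text{ on }\omega,\qquad|\tilde f|=2\lambda\ \text{ on }E,\qquad\iint_E|\tilde f|\leq\iint_E|f|.
\]
\end{lemma}

\begin{proof}
Put $\sigma_\eps(v)=\max\{-1,\min\{1,v/\eps\}\}$ and let $v_\eps\in\cW$ solve
\[
\partial_tv_\eps-k\Delta v_\eps+2\lambda\sigma_\eps(v_\eps)=f.
\]
Since $|\sigma_\eps|\leq1$, the $v_\eps$ are bounded in $\cW$. Along a subsequence, $v_\eps\to v$ weakly in $\cW$ and a.e., and $2\lambda\sigma_\eps(v_\eps)\to\tilde f$ weakly in $L^2$. Then $v_t-k\Delta v=f-\tilde f$, $|\tilde f|\leq2\lambda$, and $\tilde f=2\lambda\sgn v$ on $E=\{v\neq0\}$. Set $(\tilde U,\tilde W)=(U,W)-\cD v$. The derivatives of a Sobolev function vanish a.e.\ on its zero set, so $\cD v=0$ a.e.\ off $E$. Integration by parts gives $\iint(v_t-k\Delta v)\sigma_\eps(v)\geq0$. Letting $\eps\to0$ we get $\iint_E(f-\tilde f)\sgn v\geq0$, which implies the last assertion.
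\end{proof}

For $V,W\in\R$ and $s>0$, with $M=\max\{|V|,|W|\}$, define
\[
L_s(V,W)=M_s^2-M_s|W-V|=\begin{cases}VW&\text{if }M\leq s\\ s^2-s|W-V|&\text{if }M\geq s.\end{cases}
\]
The identity $VW-(s^2-s|W-V|)=(M-s)(M+s-|W-V|)$ shows that
\begin{equation}\label{Lbounds}
L_s\leq s^2-s|W-V|\ \text{ always},\qquad L_s\leq VW\ \text{ if }|W-V|\leq2s.
\end{equation}
Also, $L_s$ is Lipschitz and $|\partial_VL_s|\leq M$.

\begin{lemma}\label{L:level}
If $(U,W)\in\cX_2$ and $k,s>0$, then $\iint_\omega L_s(kU,W)\leq0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:obstacle} with $\lambda=s$. Off $E$ we have $|f|\leq2s$, and on $E$ we have $k\tilde U\tilde W\geq-\tilde f^2/4=-s^2$. By \eqref{Lbounds} and \eqref{energy},
\[
\iint_{\omega\setminus E}L_s(kU,W)\leq\iint_{\omega\setminus E}k\tilde U\tilde W\leq-\iint_Ek\tilde U\tilde W\leq s^2|E|.
\]
On the other hand, $\iint_EL_s(kU,W)\leq s^2|E|-s\iint_E|f|\leq-s^2|E|$.
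\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trunc}]
Constants in this proof depend only on $k$. For $j\geq0$ let $k_j=k(2^j)$, let $\nu_j$ be the variation of $k$ on $[2^{j-1},2^{j+1}]$, and let $\eta_j=\sum_{i=0}^j2^{i-j}\nu_i$. This sequence is summable, and we prove \eqref{trunc} with $C\eta_j$ in place of $\eta_j$. We have $|k_{j-1}-k_j|\leq\eta_j$ for $j\geq1$, and for $0\leq\tau\leq2^{j+1}$,
\begin{equation}\label{kvar}
|k(\tau)-k_j|\leq\sum_{i=0}^j\nu_i\chi_{\{\tau\leq2^{i+1}\}},\qquad\text{hence}\qquad|k(\tau)-k_j|\,\tau\leq2^{j+1}\eta_j.
\end{equation}

Both sides of \eqref{trunc} are continuous under $L^1$ convergence of $(U,W)$; for the series, note that its $j$th term is at most $\eta_js\|g\|_1$. Bounded pairs are dense in $\cX_2$, as one sees by solving $\phi_t-\Delta\phi=f$ with $f\in C_0^\infty(\omega)$. So we may assume that $(U,W)$ is a bounded element of $\cX_2$.

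Fix $s\geq1$, and take $J$ so large that $2^J$ exceeds $s$, $2\|U\|_\infty$ and $\|W\|_\infty$. Put $(U_J,W_J)=(U,W)$. For $j=J,\dots,1$, apply Lemma \ref{L:obstacle} to $(U_j,W_j)$, with constant $k_{j-1}$ and $\lambda=2^{j-1}$, to obtain a pair $(U_{j-1},W_{j-1})$ and a set $E_{j-1}$. Define
\[
f_j=W_j-k_jU_j,\qquad m_j=\max\{k_j|U_j|,|W_j|\},\qquad A_j=\{m_j\geq2^j\},
\]
\[
\cE_j=\iint_\omega m_j^2,\qquad Y_j=\iint_{A_j}(|f_j|-g).
\]
Then $|f_j|\leq2^{j+1}$, $4^j|A_j|\leq\cE_j$, and $Y_J=0$. Since $|f_{j-1}|=2^j$ on $E_{j-1}$ and $k_{j-1}\geq k_j/2$, we have $E_{j-1}\cup A_j\subset A_{j-1}$. By induction, $(U_j,W_j)=(U,W)$ off $A_j$. Consequently,
\begin{equation}\label{offA}
\max\{|U|,M\}\leq2m_j\leq2^{j+1},\qquad|f_j|\leq g+|k(|U|)-k_j|\,|U|\qquad\text{off }A_j.
\end{equation}
In particular $Q(2^j)\leq4\cE_j$.

We first bound $\cE_j$ in terms of $Y_j$. By \eqref{energy}, $\cE_j\leq\iint_\omega f_j^2$. Off $A_j$ we have $g\leq4M_{2^j}$ and $|f_j|\leq g+\frac1{25}m_j$, so
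\[
f_j^2\leq8M_{2^j}g+\tfrac14m_j^2\qquad\text{off }A_j.
\]
At every point, either $g\leq2^{j-3}$ or $M_{2^j}\geq2^{j-4}$. Therefore
\[
f_j^2\leq2^{j+1}(|f_j|-g)+2^{j+1}g\leq2^{j+1}(|f_j|-g)+32M_{2^j}g+\tfrac14m_j^2\qquad\text{on }A_j.
\]
Integrating these two inequalities gives
\begin{equation}\label{EY}
\cE_j\leq C\left(2^jY_j^++G(2^j)\right).
\end{equation}

Next we compare $Y_{j-1}$ with $Y_j$. By Lemma \ref{L:obstacle},
\[
2^j|E_{j-1}|\leq\iint_{E_{j-1}}|W_j-k_{j-1}U_j|\leq C\left(|E_{j-1}|\,\cE_j\right)^{1/2}.
\]
On $A_{j-1}\setminus E_{j-1}$ we have $m_j\geq2^{j-2}$. It follows that $|A_{j-1}|\leq C4^{-j}\cE_j$. The same lemma gives
\[
\iint_{A_{j-1}}|f_{j-1}|\leq\iint_{A_{j-1}}|W_j-k_{j-1}U_j|\leq\iint_{A_{j-1}}|f_j|+2\eta_j\left(|A_{j-1}|\,\cE_j\right)^{1/2}.
\]
On $A_{j-1}\setminus A_j$ we have $|f_j|-g\leq2^{j+1}\eta_j$, by \eqref{offA} and \eqref{kvar}. Hence $Y_{j-1}\leq Y_j+C\eta_j2^{-j}\cE_j$, and by \eqref{EY},
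\[
Y_{j-1}^+\leq(1+C\eta_j)Y_j^++C\eta_j2^{-j}G(2^j).
\]
Iterate this from $Y_J=0$, and then use \eqref{EY} and the monotonicity of $G(s)/s$. We obtain, for $0\leq j\leq J$,
\begin{equation}\label{Ybound}
Y_j^+\leq C\sum_{i>j}\eta_i2^{-i}G(2^i),\qquad Q(2^j)\leq4\cE_j\leq CG(2^j).
\end{equation}

Finally, choose $j$ with $2^{j-1}<s\leq2^j$. By Lemma \ref{L:level},
\[
Q(s)-G(s)=\iint_\omega L_s(V,W)\leq\iint_\omega\big[L_s(V,W)-L_s(k_jU_j,W_j)\big].
\]
On $A_j$ we have $L_s(k_jU_j,W_j)=s^2-s|f_j|$ and $L_s(V,W)\leq s^2-sg$, so $A_j$ contributes at most $sY_j$. Off $A_j$ the integrand is at most
\[
2M\,|k(|U|)-k_j|\,|U|\leq2\sum_{i=0}^j\nu_iM|U|\chi_{\{|U|\leq2^{i+1}\}}\leq C\sum_{i=0}^j\eta_i\left(M_{2^i}^2+M_{2^i}g\right).
\]
Here we used that $M\leq2|U|+g$, and that $|U|\leq2M_{2^i}$ where $|U|\leq2^{i+1}$. Now \eqref{Ybound} yields
\[
Q(s)-G(s)\leq C\sum_{i\leq j}\eta_iG(2^i)+Cs\sum_{i>j}\eta_i2^{-i}G(2^i),
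\]
which proves the theorem.
\end{proof}

\section{$u$ is locally square integrable}

\begin{theorem}\label{T:L2}
Under the hypotheses of Theorem \ref{T:main}, $u\in L^2_{loc}(\Omega)$.
\end{theorem}

We make two normalizations, which remain in force until the proof of the corollary. Replacing $u$ by $-u$ and $\alpha(s)$ by $-\alpha(-s)$ if necessary, we assume that $\alpha(s)\geq|\alpha(-s)|$ for large $s$. Put
\[
\kappa(s)=\sqrt{\frac{\alpha(s)}{|\alpha(-s)|}},\qquad k(s)=\frac{\sqrt{\alpha(s)|\alpha(-s)|}}{s}.
\]
By (A1) and (A2), both have finite positive limits at infinity. Rescaling time, we assume that $k(s)\to1$. Neither change affects $p$ or $N$.

Fix $s_1\geq2$ so that on $[s_1,\infty)$, $\kappa$ is monotone, $\kappa\geq1$, and $|k-1|\leq\frac1{100}$. Redefine $\kappa$ and $k$ on $[0,s_1]$ to equal their values at $s_1$. Then $\beta(s)=k(|s|)s$ is strictly increasing and Lipschitz, and $k$ satisfies the hypotheses of Theorem \ref{T:trunc}. For $s\geq s_1$,
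\begin{equation}\label{branches}
\alpha(s)=\kappa(s)\beta(s),\qquad\alpha(-s)=-\frac{\beta(s)}{\kappa(s)},\qquad p(s)=\frac{2\kappa(s)}{\kappa(s)+1}.
\end{equation}
Thus $p_\infty=\lim_{s\to\infty}p(s)$ lies in $[1,2)$, and
\begin{equation}\label{cone}
|\alpha(s)-\beta(s)|=\left(1-\frac1{\kappa(|s|)}\right)\max\{|\alpha(s)|,|\beta(s)|\}\qquad\text{for }|s|\geq s_1.
\end{equation}
Note also that $N(2\lambda)\asymp N(\lambda)$ and $N(\lambda)=\lambda^{-p_\infty+o(1)}$.

Multiplying $u$ by a cutoff function would change the height at which $k$ is evaluated. We localize instead by subtracting a caloric function. Let $\rho=\frac{n+3}{n+2}$.

\begin{lemma}\label{L:local}
Let $u\in L^q_{loc}(\Omega)$ be a solution, $1\leq q\leq2$. Every point of $\Omega$ lies in a cylinder $\omega\Subset\Omega$ on which there is a caloric function $h\in L^{\rho q}(\omega)$ with $(u-h,\alpha(u)-h)\in\cX$. If $q=2$, this pair belongs to $\cX_2$.
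\end{lemma}

\begin{proof}
On a cylinder $\omega$, the caloric function $h$ with bounded data $h_0$ on the parabolic boundary satisfies
\begin{equation}\label{poisson}
\|h\|_{L^{\rho q}(\omega)}\leq C\|h_0\|_{L^q},
\end{equation}
the last norm being taken with respect to surface measure. Indeed, if $-\psi_t-\Delta\psi=F$ and $\psi$ vanishes on the top and the lateral boundary, then $\|\psi\|_\infty+\|\nabla\psi\|_\infty\leq C\|F\|_{n+3}$. Green's formula and duality give \eqref{poisson} for $q=1$. Interpolation with the maximum principle gives the other cases.

Let $u_m$ and $w_m$ be space-time mollifications of $u$ and $\alpha(u)$. Near the given point, $\partial_tu_m=\Delta w_m$. Passing to a subsequence and using Fubini's theorem, we can choose $\omega=B\times(t_0,t_1)$ around the point so that $u_m(\cdot,t_0)$ converges in $L^q(B)$ and $w_m$ converges in $L^q(\partial B\times(t_0,t_1))$. Let $h_m$ be the bounded caloric function with initial values $u_m(\cdot,t_0)$ and lateral values $w_m$. By \eqref{poisson}, $h_m$ converges in $L^{\rho q}(\omega)$ to a caloric function $h$. The function
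\[
\phi_m(x,t)=\int_{t_0}^t(w_m-h_m)(x,\tau)\,d\tau
\]
is continuous on $\overline\omega$ and vanishes on the parabolic boundary, and $\cD\phi_m=(u_m-h_m,w_m-h_m)$ is bounded. By elliptic regularity on each time slice, $\phi_m\in\cW$. Since $\cD\phi_m\to(u-h,\alpha(u)-h)$ in $L^q(\omega)$, the lemma follows.
\end{proof}

The next lemma is the source of the function $N$.

\begin{lemma}\label{L:dich}
Let $(U,W)\in\cX$ and use the notation of Theorem \ref{T:trunc}. Let $\gamma:[0,\infty)\to[0,1)$ be monotone and Lipschitz, and put
\[
p_\gamma=\frac2{2-\gamma},\qquad N_\gamma(s)=\exp\left(-\int_1^sp_\gamma(\tau)\frac{d\tau}\tau\right).
\]
Suppose $g\leq\gamma(M)M+e$, where $0\leq e\in L^r(\omega)$ and $\lim_{s\to\infty}p_\gamma(s)<r\leq2$. Then one of the following holds:
\begin{itemize}
\item[(i)] $Q(s)\leq Cs^{2-r}$ for all large $s$;
\item[(ii)] $\displaystyle\iint_{\{M>s\}}M\geq c\int_s^\infty N_\gamma\,d\tau$ for all large $s$.
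\end{itemize}
\end{lemma}

\begin{proof}
Here constants may depend on $(U,W)$ and $e$. For $s\geq1$ let $R(s)$ be the right side of \eqref{trunc}, and set
\[
X(s)=R(s)-\tfrac12\gamma(s)Q(s).
\]
Then $Q\leq R$, $G\leq R\leq CG$ and $R/2\leq X\leq R$. These functions are locally Lipschitz, and for a.e.\ $s$,
\[
Q-\frac s2Q'=\iint_{\{M\leq s\}}M^2,\qquad R-sR'=\iint_{\{M\leq s\}}Mg+\sum_{2^j\leq s}\eta_jG(2^j).
\]
Therefore
\[
sX'=R-\gamma Q-\frac s2\gamma'Q-\iint_{\{M\leq s\}}\big(Mg-\gamma(s)M^2\big)-\sum_{2^j\leq s}\eta_jG(2^j).
\]
Since $p_\gamma-1=\gamma p_\gamma/2$, we have
\[
R-\gamma Q-(2-p_\gamma)X=(p_\gamma-1)(R-Q)\geq0.
\]
By the hypothesis on $g$ and Fubini's theorem,
\[
\iint_{\{M\leq s\}}\big(Mg-\gamma(s)M^2\big)\leq\int_0^s|\gamma'(\tau)|Q(\tau)\,d\tau+\iint_\omega eM_s.
\]
With $r'=r/(r-1)\geq2$, H\"older's inequality gives
\begin{equation}\label{holder}
\iint_\omega eM_s\leq\|e\|_r\big(s^{r'-2}Q\big)^{1/r'}\leq Cs^{(2-r)/r}X^{1/r'}.
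\end{equation}
Let $\mu$ be the finite measure $\delta_1+|\gamma'|\,d\tau+\sum_j\eta_j\delta_{2^j}$ on $[1,\infty)$, and put
\[
P(s)=s^2N_\gamma(s),\qquad y=\frac XP,\qquad b(s)=\frac{s^{2-r}}{P(s)}.
\]
As $sP'=(2-p_\gamma)P$, the preceding estimates combine to give
\begin{equation}\label{ode}
y'(s)\geq-|\gamma'|y-\frac2{sP}\int_{[1,s]}X\,d\mu-\frac Cs\,b^{1/r}y^{1/r'}.
\end{equation}

Choose $\eps>0$ and then $s_0\geq1$ so that $p_\gamma\leq r-\eps$ on $[s_0,\infty)$ and $(1+2/\eps)\mu([s_0,\infty))\leq\frac12$. For $s_0\leq s\leq\tau$,
\begin{equation}\label{powers}
P(s)\leq(s/\tau)^\eps P(\tau),\qquad b(\tau)\leq(s/\tau)^\eps b(s).
\end{equation}
Integrating \eqref{ode} over $[s,l]$, where $s_0\leq s\leq l$, we obtain
\[
y(s)\leq y(l)+\left(1+\frac2\eps\right)\int_{[1,l]}\frac{X(\tau)\,d\mu(\tau)}{P(\max\{s,\tau\})}+C\int_s^lb^{1/r}y^{1/r'}\frac{d\tau}\tau.
\]
Let $A$ be the maximum of $y/(y(l)+b)$ on $[s_0,l]$. In the first integral, the range $\tau<s_0$ contributes at most $C/P(s)\leq Cb(s)$. For $s_0\leq\tau\leq l$ we have $X(\tau)\leq A(y(l)P(\tau)+\tau^{2-r})$, so the integrand is at most $A(y(l)+b(s))$. By \eqref{powers}, the second integral is at most $CA^{1/r'}(y(l)+b(s))$. Hence $A\leq C+\frac12A+CA^{1/r'}$, and $A$ is bounded independently of $l$. That is,
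\begin{equation}\label{almostmono}
X(s)\leq C\left(y(l)P(s)+s^{2-r}\right)\qquad\text{for }s_0\leq s\leq l.
\end{equation}
If $\liminf_{l\to\infty}y(l)=0$, this gives (i).

Otherwise $X\geq cP$ for large $s$. Then $s^{2-r}=o(X(s))$ by \eqref{powers}, and $\iint eM_s=o(X(s))$ by \eqref{holder}. Put
\[
T(s)=\iint_{\{M>s\}}\gamma(M)M.
\]
For fixed $0<\theta<1$, \eqref{almostmono} and \eqref{powers} give $Q(\theta s)\leq(C\theta^\eps+o(1))X(s)$ as $s\to\infty$, with $C$ independent of $\theta$. Therefore
\begin{align*}
X(s)\leq CG(s)&\leq C\left(Q(\theta s)+sT(\theta s)+\iint_\omega eM_s\right)\\
&\leq(C\theta^\eps+o(1))X(s)+CsT(\theta s).
\end{align*}
Fixing $\theta$ small, we conclude that $T(s)\geq c\,sN_\gamma(s)>0$ for large $s$. Since $-(sN_\gamma)'=(p_\gamma-1)N_\gamma\geq\gamma N_\gamma/2$, it follows that
\[
T(s)\geq c\,T_0(s),\qquad\text{where }T_0(s)=\int_s^\infty\gamma N_\gamma\,d\tau.
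\]
If $\gamma$ has a positive limit, this gives (ii). If not, then $\gamma$ is nonincreasing, and it is positive because $T$ is. In that case Tonelli's theorem gives
\begin{align*}
\iint_{\{M>s\}}M&=\frac{T(s)}{\gamma(s)}+\int_s^\infty T\,d\left(\frac1\gamma\right)\\
&\geq c\left(\frac{T_0(s)}{\gamma(s)}+\int_s^\infty T_0\,d\left(\frac1\gamma\right)\right)=c\int_s^\infty N_\gamma\,d\tau.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:L2}]
There is $q\in[1,2)$ such that $u\in L^q_{loc}$ and $\rho q>p_\infty$. Indeed, if $p_\infty=1$ we take $q=1$. If $p_\infty>1$, then $\int_2^\infty N\,d\lambda<\infty$, and \eqref{littleo} puts $u$ in $L^q_{loc}$ for all $q<p_\infty$.

For such a $q$, let $r=\min\{2,\rho q\}$ and take $\omega$ and $h$ from Lemma \ref{L:local}. Put $U=u-h$ and $W=\alpha(u)-h$, so that $V=\beta(u-h)$. Since $\beta$ is Lipschitz, \eqref{cone} gives
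\[
g\leq\left(1-\frac1{\kappa(|u|)}\right)M+C(1+|h|).
\]
Moreover, $M$ differs by at most $C|h|$ from $\max\{|\alpha(u)|,|\beta(u)|\}\asymp|u|$. So there is a constant $C_1$ such that at each point either $M\leq C_1|h|$, in which case $g\leq2C_1|h|$, or else $M/C_1\leq|u|\leq C_1M$. Let $\theta=C_1$ if $\kappa$ is nondecreasing and $\theta=1/C_1$ otherwise. Then
\[
g\leq\gamma(M)M+e,\qquad\gamma(s)=1-\frac1{\kappa(\theta s)},\qquad e=C(1+|h|)\in L^r(\omega).
\]
By \eqref{branches}, $p_\gamma(s)=p(\theta s)$ for large $s$. Hence $N_\gamma\asymp N$, and Lemma \ref{L:dich} applies.

We claim that alternative (ii) is impossible. If $\int_2^\infty N\,d\lambda=\infty$, it contradicts $M\in L^1(\omega)$. If $\int_2^\infty N\,d\lambda<\infty$, then \eqref{littleo} and $r>p_\infty$ give
\[
|\{M>s\}|\leq|\omega\cap\{|u|>cs\}|+Cs^{-r}=o(N(s)).
\]
Since $sN(s)\leq C\int_s^{2s}N\,d\tau$, this implies $\iint_{\{M>s\}}M=o(\int_s^\infty N\,d\tau)$, again contradicting (ii).

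Thus (i) holds. If $r=2$, it says that $M\in L^2(\omega)$. If $r<2$, it gives $|\{M>s\}|\leq Cs^{-\rho q}$. As $|u|\leq2M+|h|$, we have shown that either $u\in L^2_{loc}(\Omega)$, or $\rho q<2$ and $u\in L^{q\sqrt\rho}_{loc}(\Omega)$. After finitely many repetitions we are in the first case.
\end{proof}

\section{$\alpha(u)$ is continuous}

For the nonlinearity \eqref{model} the next theorem is due to Korten and Moore \cite{KM1}. We need it for general $\alpha$, so we include a proof. Its second half is their subsolution argument.

\begin{theorem}\label{T:bounded}
Suppose $\alpha$ satisfies (A1) and $u\in L^2_{loc}(\Omega)$ is a solution. Then $\nabla\alpha(u)$ and $\alpha(u)_t$ belong to $L^2_{loc}(\Omega)$, and $u$ is locally bounded.
\end{theorem}

\begin{proof}
Write $w=\alpha(u)$ and apply Lemma \ref{L:local} with $q=2$. On a smaller cylinder there is a smooth $\psi$ with $\psi_t=\Delta\psi=h$, namely $\psi=\psi_0(x)+\int_{t_*}^th\,d\tau$ with $t_*$ fixed and $\Delta\psi_0=h(\cdot,t_*)$. So locally there is $\phi\in W^{2,1}_2$ with $\Delta\phi=u$ and $\phi_t=w$.

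Let a superscript $\eps$ denote a difference quotient in one of the $n+1$ variables. Since $\alpha$ is nondecreasing and Lipschitz, $u^\eps w^\eps\geq c(w^\eps)^2$. For a cutoff function $\zeta$,
\[
c\iint\zeta^2(w^\eps)^2\leq\iint\zeta^2\phi^\eps_t\Delta\phi^\eps=\iint\zeta\zeta_t|\nabla\phi^\eps|^2-2\iint\zeta w^\eps\nabla\zeta\cdot\nabla\phi^\eps.
\]
Hence $\iint\zeta^2(w^\eps)^2\leq C\iint_{\operatorname{supp}\zeta}|\nabla\phi^\eps|^2$. For spatial differences the right side stays bounded as $\eps\to0$, so $\nabla w\in L^2_{loc}$. Since $\partial_t\nabla\phi=\nabla w$, it then stays bounded for time differences too, and $w_t\in L^2_{loc}$.

It follows that $\iint u\xi_t=\iint\nabla w\cdot\nabla\xi$ for all compactly supported $\xi\in W^{1,2}(\Omega)$. By (A1), $v=(u-1)^+$ is a Lipschitz function of $w$. So $v\in W^{1,2}_{loc}$, and $\nabla w^+=a\nabla v$ with $a$ measurable and $c\leq a\leq C$. Take $\xi=\varphi\min\{w^+/\eps,1\}$, where $0\leq\varphi\in C_0^\infty(\Omega)$. Then $\xi_t=0$ a.e.\ on $\{w\leq0\}$, while $u=1+v$ on $\{w>0\}$. Thus $\iint u\xi_t=\iint(1+v)\xi_t=-\iint v_t\xi$. Dropping the nonnegative term which contains $|\nabla w|^2$ and letting $\eps\to0$, we find
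\[
\iint v_t\varphi+a\nabla v\cdot\nabla\varphi\leq0.
\]
Nonnegative weak subsolutions of a uniformly parabolic equation in divergence form are locally bounded \cite{Mo}. So $u$ is locally bounded above, and by symmetry below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
DiBenedetto's theorem \cite{DiB} states that a bounded weak solution $w$ of $\partial_t\Gamma(w)\ni\Delta w$, with $\nabla w$ and $w_t$ in $L^2$, is continuous in the interior. Here $\Gamma$ is a maximal monotone graph with a single jump, at the origin, and with slope between two positive constants elsewhere. By (A1), $\Gamma=\alpha^{-1}$ is such a graph. By Theorems \ref{T:L2} and \ref{T:bounded}, $w=\alpha(u)$ satisfies the hypotheses on every cylinder compactly contained in $\Omega$.
\end{proof}

\section{Unbounded Solutions}

In this section $\int_2^\infty N\,d\lambda<\infty$. We first construct a pair which satisfies the relation $W=\alpha(U)$ up to an error in $L^2$, and then remove the error. For $z=(U,W)\in\R^2$ write $d(z)=W-\alpha(U)$.

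\begin{theorem}\label{T:stair}
There is a function $Z:\R^{n+1}\to\R^2$, the $L^1$ limit of a sequence $\cD\phi_j$ with $\phi_j\in C_0^\infty((0,1)^{n+1})$, which is smooth outside a compact null set and satisfies
\[
|\{|Z|>\lambda\}|\leq CN(\lambda)\ \text{ for }\lambda\geq2,\qquad Z\notin L^2,\qquad d(Z)\in L^2.
\]
\end{theorem}

\begin{proof}
We use the following splitting procedure. Let $O$ be a nonempty bounded open set and let $\eps>0$. Suppose $z=\theta z'+(1-\theta)z''$, where $0<\theta<1$ and $z'-z''$ is of the form $(\ell,0)$ or $(0,\ell)$. Then there are $\phi\in C_0^\infty(O)$ and disjoint open sets $O',O''\Subset O$ such that
\begin{gather*}
z+\cD\phi=z'\text{ on }O',\qquad z+\cD\phi=z''\text{ on }O'',\qquad|\cD\phi|\leq|z'-z''|+1,\\
\big||O'|-\theta|O|\big|\leq\eps|O|,\qquad|O\setminus(O'\cup O'')|\leq\eps|O|.
\end{gather*}
To see this, let $\sigma$ be a fine mollification of the $1$-periodic function equal to $1-\theta$ on $(0,\theta)$ and to $-\theta$ on $(\theta,1)$. It has mean zero, so $\sigma=\Sigma''$ with $\Sigma$ periodic. Let $\zeta\in C_0^\infty(O)$, $0\leq\zeta\leq1$, be equal to $1$ on an open set $O^*$ of nearly full measure. In the two cases take, respectively,
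\[
\phi=\ell m^{-2}\zeta\,\Sigma(mx_1),\qquad\phi=\ell m^{-1}\zeta\,\Sigma'(mt).
\]
Then $\cD\phi=\zeta\sigma\,(z'-z'')+O(1/m)$, where $\sigma$ is evaluated at $mx_1$ or $mt$, and the error vanishes on $O^*$. For large $m$ this $\phi$ has the stated properties.

Fix a large integer $j_0\geq s_1$. For $j\geq j_0$ define $c_j>1$ by $\alpha(c_j)=\beta(j)$, so that $cj\leq c_j\leq j$. Put $z_j=(-j,\beta(j))$ and $z_j'=(-j-1,\beta(j))$. Then
\begin{equation}\label{splits}
\begin{aligned}
z_j&=\theta_jz_j'+(1-\theta_j)\,\big(c_j,\alpha(c_j)\big),\\
z_j'&=\theta_j'z_{j+1}+(1-\theta_j')\,\big(-j-1,\alpha(-j-1)\big)
\end{aligned}
\end{equation}
are splittings of the above kind, with
\[
1-\theta_j=\frac1{j+1+c_j},\qquad1-\theta_j'=\frac{\beta(j+1)-\beta(j)}{\beta(j+1)-\alpha(-j-1)}.
\]
Let $a(s)=\alpha(s)/s$. By \eqref{branches}, $c_j=j\,a(j)/(\kappa(j)a(c_j))$, and
\begin{align*}
1-\theta_j&=\frac{p(j)}{2j}+O\left(\frac1{j^2}+\frac{|a(j)-a(c_j)|}j\right),\\
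1-\theta_j'&=\frac{p(j+1)}{2(j+1)}+O\big(|k(j+1)-k(j)|\big).
\end{align*}
The error terms are summable. Indeed, $a$ and $k$ have bounded variation, and for each $s$ the sum of $1/j$ over those $j$ with $cj\leq s\leq j$ is at most $C$.

Choose $\phi_{j_0}\in C_0^\infty((0,1)^{n+1})$ equal to $\beta(j_0)t-j_0x_1^2/2$ on a small open cube $O_{j_0}$. Suppose inductively that $\cD\phi_j=z_j$ on a nonempty open set $O_j$. Perform the first splitting in \eqref{splits} on $O_j$, and then the second on the resulting set $O'$, both with $\eps=2^{-j}$. This gives a function $\phi_{j+1}$, with $\phi_{j+1}-\phi_j\in C_0^\infty(O_j)$, and an open set $O_{j+1}\Subset O_j$ on which $\cD\phi_{j+1}=z_{j+1}$. We have $|\cD\phi_{j+1}|\leq Cj$ on $O_j$. Apart from a set $F_j$ with $|F_j|\leq2^{1-j}$,
\[
d(\cD\phi_{j+1})=0\quad\text{and}\quad|\cD\phi_{j+1}|\geq j/2\qquad\text{on }O_j\setminus O_{j+1}.
\]
Moreover $|O_{j+1}|/|O_j|=\theta_j\theta_j'+O(2^{-j})$, which differs from $1-p(j)/j$ by a summable sequence. Hence
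\[
|O_j|\asymp\exp\Big(-\sum_{i=j_0}^j\frac{p(i)}i\Big)\asymp N(j).
\]

Outside the compact null set $\bigcap_jO_j$, the sequence $\cD\phi_j$ is locally eventually constant. Call its limit $Z$. On the unit cube the sequence is dominated by $C(1+\sum_j\chi_{O_j})$, whose distribution function is $O(N)$. This majorant is integrable, so $\cD\phi_j\to Z$ in $L^1$, and $Z$ has the required decay. Next,
\[
\iint d(Z)^2\leq C+C\sum_jj^2|F_j|<\infty.
\]
Finally, $|\{|Z|\geq j/2\}|\geq|O_j|-\sum_{i\geq j}|F_i|\geq cN(j)$ for large $j$. Since $j^2N(j)\to\infty$, $Z\notin L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
Let $\Omega_1,\Omega_2,\dots$ be a base of nonempty open subsets of $\omega$. We choose successively translated and parabolically rescaled copies
\[
Z_i(x,t)=Z\left(\frac{x-y_i}{r_i},\frac{t-\tau_i}{r_i^2}\right)\in\cX,
\]
supported in the corresponding boxes $S_i\Subset\Omega_i$. Since $Z_1,\dots,Z_{i-1}$ are smooth near some point of $\Omega_i$, we can take $S_i$ so small that $|S_i|\leq2^{-i}$ and $\|\sum_{l<i}|Z_l|\|_{L^2(S_i)}\leq2^{-i}$. Then
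\[
Y=\sum_iZ_i\in\cX,\qquad F=\sum_i\chi_{S_i}\sum_{l<i}|Z_l|\in L^2(\omega).
\]
Almost every point lies in only finitely many $S_i$. By considering the last of them we see that, a.e.,
\[
\big||Y|-\sup_i|Z_i|\big|\leq F,\qquad|d(Y)|\leq\sup_i|d(Z_i)|+CF.
\]
Consequently $|\{|Y|>\lambda\}|\leq CN(\lambda)$ for $\lambda\geq2$, $d(Y)\in L^2(\omega)$, and $Y\notin L^2(\Omega_i)$ for every $i$. Write $Y=(U_0,W_0)$.

It remains to find $\phi\in\cW$ with $d(Y+\cD\phi)=0$. Define $H:\R\to\R$ by $H(\alpha(s)+s)=\alpha(s)-s$. By (A1) there is $\vartheta<1$ such that
\[
|H(y)-H(y')|\leq\min\big\{|y-y'|,\ \vartheta|y-y'|+C\big\}.
\]
If $U+W=s+\alpha(s)$, then $W-U-H(U+W)=2(s-U)$ and $|s-U|\leq|W-\alpha(U)|$. So the equations $W=\alpha(U)$ and $W-U=H(U+W)$ are equivalent, and $W_0-U_0-H(U_0+W_0)\in L^2(\omega)$.

For $f\in L^2(\omega)$, let $\phi\in\cW$ solve $\phi_t-\Delta\phi=f$, and put $\mathcal Sf=\phi_t+\Delta\phi$. By \eqref{energy}, $\|\mathcal Sf\|_2\leq\|f\|_2$. The map
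\[
\Phi(f)=H(U_0+W_0+\mathcal Sf)-(W_0-U_0)
\]
is therefore nonexpansive on $L^2(\omega)$, and $\|\Phi(f)\|_2\leq\vartheta\|f\|_2+C$. In particular it maps a large closed ball into itself. A nonexpansive self-map of a closed ball in a Hilbert space has a fixed point \cite{Br}. For the corresponding $\phi$, the pair $(u,w)=Y+\cD\phi\in\cX$ satisfies $w-u=H(u+w)$, that is, $w=\alpha(u)$.

Every $(U,W)\in\cX$ satisfies $U_t=\Delta W$ in the sense of distributions, so $u$ is a solution. Since $\cD\phi\in L^2$ and $\lambda^{-2}\leq CN(\lambda)$, the distribution function of $u$ is $O(N)$. Finally, $(u,w)\notin L^2(\Omega_i)$ and $|u|\leq1+C|w|$, so $\alpha(u)\notin L^2(\Omega_i)$ for every $i$.
\end{proof}

\noindent{\bf Remark.} Because $(u,\alpha(u))\in\cX$, this solution satisfies \eqref{weak} for all $\varphi\in C^\infty(\overline\omega)$ which vanish on the top and the lateral boundary of $\omega$. It is thus a nonzero very weak solution with zero initial and boundary data.

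\begin{proof}[Proof of Corollary \ref{C:model}]
Here $N(\lambda)=(\lambda/2)^{-p}$. If $k_+=k_-$, then $p=1$ and Theorem \ref{T:main} applies to every solution. Suppose $p>1$ and, say, $u^-\in L^p_{loc}$. The function $f=\alpha(u)-k_+u$ satisfies $|f|\leq C(1+u^-)$, and $u_t-k_+\Delta u=\Delta f$. On a cylinder $\omega\Subset\Omega$, solve $\phi_t-k_+\Delta\phi=f$ with $\phi\in W^{2,1}_p(\omega)$. Then $u-\Delta\phi$ solves a homogeneous heat equation and is smooth. So $u\in L^p_{loc}$, which implies \eqref{littleo}, and Theorem \ref{T:main} applies. The solution given by Theorem \ref{T:counter} lies in weak $L^p$. By what we have just proved, it cannot be bounded above or below on any nonempty open set.
\end{proof}

\noindent{\bf Remark.} When $k_+=k_-$, the function $f$ in this proof is bounded, and the same argument gives $u\in L^2_{loc}$ directly. So the equal slope case, in which the question of \cite{KM1} was posed, has a short proof of its own. Sections 2 and 3 are needed for unequal or variable slopes.

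\begin{thebibliography}{10000}

\bibitem[Ag]{Ag} A.~Agazzi, K.~Astala, R.~Ba\~nuelos et al., {\it Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform,} arXiv:2609.28311.

\bibitem[AnKo]{AK} D.~Andreucci and M.~K.~Korten, {\it Initial traces of solutions to a one-phase Stefan problem in an infinite strip,} Rev. Mat. Iberoamericana 9 (1993), 315--332.

\bibitem[As]{As} K.~Astala, {\it Area distortion of quasiconformal mappings,} Acta Math. 173 (1994), 37--60.

\bibitem[AFS]{AFS} K.~Astala, D.~Faraco and L.~Sz\'ekelyhidi, Jr., {\it Convex integration and the $L^p$ theory of elliptic equations,} Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1--50.

\bibitem[BM]{BM} A.~Baernstein II and S.~J.~Montgomery-Smith, {\it Some conjectures about integral means of $\partial f$ and $\bar\partial f$,} in Complex Analysis and Differential Equations (Uppsala, 1997), Uppsala Univ., 1999, 92--109.

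\bibitem[BKU]{BKU} P.~Baroni, T.~Kuusi and J.~M.~Urbano, {\it A quantitative modulus of continuity for the two-phase Stefan problem,} Arch. Rational Mech. Anal. 214 (2014), 545--573.

\bibitem[Br]{Br} F.~E.~Browder, {\it Fixed-point theorems for noncompact mappings in Hilbert space,} Proc. Nat. Acad. Sci. U.S.A. 53 (1965), 1272--1276.

\bibitem[CaE]{CE} L.~A.~Caffarelli and L.~C.~Evans, {\it Continuity of the temperature in the two-phase Stefan problem,} Arch. Rational Mech. Anal. 81 (1983), 199--220.

\bibitem[CDF]{CDF} J.~A.~Ca\~nizo, L.~Desvillettes and K.~Fellner, {\it Improved duality estimates and applications to reaction-diffusion equations,} Comm. Partial Differential Equations 39 (2014), 1185--1204.

\bibitem[CT]{CT} M.~Colombo and R.~Tione, {\it Non-classical solutions of the $p$-Laplace equation,} arXiv:2201.07484.

\bibitem[DiB]{DiB} E.~DiBenedetto, {\it Continuity of weak solutions to certain singular parabolic equations,} Ann. Mat. Pura Appl. (4) 130 (1982), 131--176.

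\bibitem[DL]{DL} H.~Dong and Z.~Li, {\it On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle,} arXiv:2609.25568.

\bibitem[F]{F} D.~Faraco, {\it Milton's conjecture on the regularity of solutions to isotropic equations,} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 20 (2003), 889--909.

\bibitem[G]{G} A.~Guerra, {\it Quasiconvexity of the Burkholder function on symmetric matrices,} arXiv:2608.23388.

\bibitem[Ko]{K} M.~K.~Korten, {\it Non-negative solutions of $u_t=\Delta(u-1)_+$: Regularity and uniqueness for the Cauchy problem,} Nonlinear Anal. 27 (1996), 589--603.

\bibitem[KM1]{KM1} M.~K.~Korten and C.~N.~Moore, {\it Regularity for solutions of the two-phase Stefan problem,} arXiv:math/0506022.

\bibitem[KM2]{KM2} M.~K.~Korten and C.~N.~Moore, {\it Uniqueness for solutions of the two-phase Stefan problem with signed measures as data,} arXiv:0809.3261.

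\bibitem[LSU]{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, {\it Linear and Quasi-linear Equations of Parabolic Type,} Amer. Math. Soc., Providence, 1968.

\bibitem[L]{L} N.~Liao, {\it On the logarithmic type boundary modulus of continuity for the Stefan problem,} arXiv:2102.10278.

\bibitem[Mo]{Mo} J.~Moser, {\it A Harnack inequality for parabolic differential equations,} Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem[OSS]{OSS} Y.~Ouyang, D.~Spector and C.~B.~Stockdale, {\it A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$,} arXiv:2608.18068.

\bibitem[PV]{PV} S.~Petermichl and A.~Volberg, {\it Heating of the Ahlfors--Beurling operator: weakly quasiregular maps on the plane are quasiregular,} Duke Math. J. 112 (2002), 281--305.

\bibitem[S]{S} P.~E.~Sacks, {\it Continuity of solutions of a singular parabolic equation,} Nonlinear Anal. 7 (1983), 387--409.

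\bibitem[Z]{Z} W.~P.~Ziemer, {\it Interior and boundary continuity of weak solutions of degenerate parabolic equations,} Trans. Amer. Math. Soc. 271 (1982), 733--748.

\end{thebibliography}
\end{document}
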